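\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dU}{\mathfrak{U}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[The Singhof--Vogt bound for $K(\pi,1)$--foliations]
{A short proof of the Singhof--Vogt bound for the tangential
LS--category of $K(\pi,1)$--foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cF$ be a foliation with aspherical leaves on a manifold $M$. Singhof
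and Vogt proved that its tangential Lusternik--Schnirelmann category is at
least $t-\codim\cF$ whenever $H_t(M;A)\neq0$ for some abelian group $A$. We
give a short proof that uses only foliation charts and elementary sheaf
cohomology. It rests on a variant of the Godement resolution in which the
points of $M$ are replaced by the universal covers of the leaves. No
groupoids, classifying spaces or spectral sequences occur. The proof applies
to $C^0$--foliations of open and closed manifolds, and it gives the same
bound for cohomology with local coefficients.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A space $X$ has \emph{Lusternik--Schnirelmann category} at most $k$ if it is
a union of $k+1$ open sets, each contractible in $X$. By a result of
Eilenberg and Ganea \cite{EG}, the category of a $K(\pi,1)$ is at least the
cohomological dimension of $\pi$. This note is about the corresponding
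inequality for foliations. The relevant notion of category goes back to
Colman's thesis \cite{Col}; see also Colman and Macias-Virg\'os \cite{CM}.

\begin{defn}\label{def:catset}
Let $\cF$ be a foliation of $M$, and write $\cF_U$ for the foliation induced
on an open set $U$. A \emph{tangential contraction} of $U$ is a homotopy
$h\colon U\times[0,1]\to M$ such that
\begin{itemize}
\item[(1)] $h_0$ is the inclusion;
\item[(2)] each path $h(x,\cdot)$ stays in one leaf of $\cF$;
\item[(3)] $h_1$ is constant on each leaf of $\cF_U$.
\end{itemize}
An open set that has one is called \emph{tangentially categorical}.
\end{defn}

\begin{defn}
The \emph{tangential LS--category} $\cat\cF\le\infty$ is the infimum of the
integers $k\ge0$ for which $M$ is a union of $k+1$ tangentially categorical
sets.
\end{defn}

\begin{notation}
As in \cite{SV08}, a \emph{$K(\pi,1)$--foliation} is one whose leaves all
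have contractible universal covers.
\end{notation}

We give a new proof of the following theorem of Singhof and Vogt
\cite[Theorem~0.3]{SV08}.

\begin{thm}\label{main}
If $\cF$ is a $K(\pi,1)$--foliation of a manifold $M$, and $H_t(M;A)\neq0$
for an integer $t$ and an abelian group $A$, then
$\cat\cF\ge t-\codim\cF$.
\end{thm}

On a closed manifold one can take $t=\dim M$ and $A=\Z/2$. Combined with
the inequality $\cat\cF\le\dim\cF$ for $C^2$--foliations
\cite[Theorem~5.2]{SV03}, this yields their principal application.

\begin{cor}\label{cor}
The tangential category of a $K(\pi,1)$--foliation of class $C^2$ on a
closed manifold equals the dimension of its leaves.
\end{cor}

The only earlier proof of Theorem~\ref{main} that we know is the original
one. It attaches a topological groupoid to a tangentially categorical cover,
using tubular neighborhoods whose existence in class $C^0$ is due to
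Siebenmann \cite{Sie}. A criterion of Haefliger \cite{Hae} then shows that
$M$ is a classifying space for this groupoid. Finally, several realizations
of simplicial spaces are compared, following Segal \cite{Seg} and tom Dieck
\cite{tD}, and the bound is read off from two spectral sequences.

We work instead with the map $\iota\colon N\to M$, where $N$ is the disjoint
union of the universal covers of the leaves. We put no transverse topology
on $N$, so nothing has to be lifted from a leaf to its neighbors. The
preimage of a foliation chart is just a disjoint union of plaques, and for
this reason $\iota_*$ preserves the cohomology of locally constant sheaves.
When the leaves are aspherical, this provides enough acyclic sheaves on $M$
to prove the theorem by dimension shifting.

In Section~\ref{sec:res} we resolve any locally constant sheaf on $M$ by
such direct images. In Section~\ref{sec:cat} we show that, over a
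tangentially categorical set, the complex of sections is exact in degrees
above $\codim\cF$. It follows that the cohomology of $M$, with any local
coefficients, vanishes in degrees above $\cat\cF+\codim\cF$
(Theorem~\ref{thm:vanishing}), and this implies Theorem~\ref{main}.

\medskip\noindent\textbf{Remark on hypotheses}\quad
Manifolds are Hausdorff, paracompact and without boundary. Except in
Corollary~\ref{cor}, neither compactness nor differentiability is assumed.
Since the components of $M$ can be treated separately, we take $M$ to be
second countable.

\medskip
Several ideas are borrowed. For the foliation by points our resolution is
that of Godement \cite{God}, and for a single leaf it is the resolution by
coinduced modules used for dimension shifting in group cohomology
\cite[Chapter~III]{Bro}. Sheaves that are constant on plaques were studied
by Kock and Moerdijk \cite{KM}, following Grothendieck.
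Lemma~\ref{lem:cat}(ii) is \cite[Lemma~1.1]{SV03}; we include a proof. The
patching in Proposition~\ref{prop:exact} is a cochain version of the
Mayer--Vietoris induction in \cite[Proposition~2.2]{SV08}. The count that
adds the codimension to the dimension of the nerve of the cover also comes
from \cite{SV08}, which builds on work of Colman and Hurder \cite{CH}.

\section{The resolution associated to the universal covers of the leaves}
\label{sec:res}

From now on $\cF$ is a $C^0$--foliation of $M$ of dimension $p$ and
codimension $q$. Sheaves are sheaves of abelian groups. Besides the formal
properties of sheaf cohomology and of flabby sheaves, we use three textbook
facts; see \cite{Bre,God}.

\begin{itemize}
\item[(A)] On a manifold, the cohomology of a constant sheaf is singular
cohomology.

\item[(B)] If $W\subset\R^q$ is open and $r\ge q\ge1$, then $H^r(W;A)=0$ for
every abelian group $A$. (By Poincar\'e duality this is locally finite
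homology in degree $q-r\le0$, and $W$ has no compact component.)

\item[(C)] For an open cover $\dU=(U_0,\dots,U_k)$ of $M$ and a sheaf $S$,
let $\check H^*(\dU;S)$ be the cohomology of the \v Cech complex
\[
\check C^r(\dU;S)=\prod_{j_0<\dots<j_r}S(U_{j_0}\cap\dots\cap U_{j_r}).
\]
There are natural maps $\check H^r(\dU;S)\to H^r(M;S)$, bijective for $r=0$.
They commute with the connecting homomorphisms of any short exact sequence
of sheaves that induces a short exact sequence of \v Cech complexes. (They
come from the natural chain maps
\[
\check C^\bullet(\dU;S)\longrightarrow
\Tot\check C^\bullet(\dU;\cC^\bullet S)
\overset{\simeq}{\longleftarrow}(\cC^\bullet S)(M),
\]
where $\cC^\bullet S$ is the canonical flabby resolution. The last two
complexes are exact functors of $S$.)
\end{itemize}

A \emph{box} is an open subset of $M$ identified with $\R^p\times\R^q$ by a
foliation chart. Its \emph{plaques} are the sets $\R^p\times\{y\}$. A
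product of open balls in a box is again a box, so the boxes form a basis
of the topology of $M$.

Give each leaf $L$ its leaf topology, and let
\[
\iota\colon N=\bigsqcup_{L}\widetilde L\longrightarrow M
\]
be the continuous surjection defined by the universal covering maps. For an
open set $V\subset M$, we call the components of $\iota^{-1}(V)$ the
\emph{sheets over $V$}. Each sheet is a connected covering space of a leaf
of $\cF_V$. In particular, if $P\subset\R^p$ is an open ball or all of
$\R^p$, and $W\subset\R^q$ is open, then the sheets over the subset
$P\times W$ of a box are copies of the sets $P\times\{y\}$ with $y\in W$.

Call a sheaf on $M$ \emph{coinduced} if it has the form $\iota_*E$, where
$E$ is a locally constant sheaf on $N$. Such an $E$ is constant on each
$\widetilde L$, because $\widetilde L$ is simply connected.

\begin{lem}\label{lem:coind}
Let $G=\iota_*E$ be coinduced, and let $V'\subset V$ be open in $M$.
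\begin{itemize}
\item[\rm(i)] If each sheet over $V$ contains at most one sheet over $V'$,
the restriction $G(V)\to G(V')$ is surjective. If each contains exactly one,
it is bijective.
\item[\rm(ii)] If all sheets over $V$ are contractible, then $H^r(V;G)=0$
for $r>0$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The group $G(V)$ is the product of the groups $E(C)$, where $C$ runs
through the sheets over $V$, and likewise for $V'$. The restriction
$E(C)\to E(C')$ is bijective for every sheet $C'\subset C$ over $V'$.

(ii) Choose a flabby resolution $E\to J^\bullet$ on $N$. The complex
$(\iota_*J^\bullet)(V)=J^\bullet(\iota^{-1}V)$ computes
$H^*(\iota^{-1}V;E)$. By (A) it is exact in positive degrees whenever the
sheets over $V$ are contractible. This applies in particular to every box,
so $\iota_*J^\bullet$ is a resolution of $G$. Since direct images of flabby
sheaves are flabby, the same complex $(\iota_*J^\bullet)(V)$ also computes
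$H^*(V;G)$.
\end{proof}

\begin{prop}\label{prop:res}
Every locally constant sheaf $\cA$ on $M$ has a resolution
\[
0\longrightarrow\cA\longrightarrow G^0\overset{d}{\longrightarrow}G^1
\overset{d}{\longrightarrow}G^2\longrightarrow\cdots
\]
by coinduced sheaves.
\end{prop}

\begin{proof}
Let $S$ be a sheaf whose restriction to every plaque is constant, for
example $\cA$. Then $\iota^*S$ is locally constant, so $G=\iota_*\iota^*S$
is coinduced. The natural map $S\to G$ is injective because $\iota$ is onto.

In a box, Lemma~\ref{lem:coind}(i) shows that
$G(\R^p\times W)\to G(P\times W)$ is bijective for every open ball $P$.
Hence the restriction of $G$ to the plaque $\R^p\times\{y\}$ is the constant
sheaf with value $\varinjlim_{W\ni y}G(\R^p\times W)$. A map of constant
sheaves on a connected space has constant cokernel, so $G/S$ is constant on
every plaque as well. We can therefore start with $S=\cA$ and iterate,
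replacing $S$ by $G/S$ each time.
\end{proof}

\section{Exactness over tangentially categorical sets and the lower bound}
\label{sec:cat}

In this section we fix a locally constant sheaf $\cA$ and a resolution
$G^\bullet$ as in Proposition~\ref{prop:res}. We begin with two geometric
properties of tangentially categorical sets.

\begin{lem}\label{lem:cat}
Let $U\subset M$ be tangentially categorical.
\begin{itemize}
\item[\rm(i)] Each sheet over $U$ is mapped homeomorphically onto a leaf of
$\cF_U$.
\item[\rm(ii)] Each $x\in U$ lies in a box $B\subset U$ that meets every
leaf of $\cF_U$ in at most one plaque.
\end{itemize}
\end{lem}

\begin{proof}
Let $h$ be a tangential contraction of $U$. A leaf contains only countably
many plaques of a given box. So a connected subset of $M$ that lies both in
a leaf and in a box lies in a single plaque.

(i) Let $f$ be a leaf of $\cF_U$ and $L$ the leaf of $\cF$ containing it.
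Since $f\times[0,1]$ is locally connected, the preceding observation shows
that $h\colon f\times[0,1]\to L$ is continuous for the leaf topologies. Thus
the inclusion $f\to L$ is null-homotopic, and the covering
$\widetilde L\to L$ is trivial over $f$.

(ii) Choose $0=s_0<\dots<s_r=1$ and boxes $B_1,\dots,B_r$ with
$h(\{x\}\times[s_{a-1},s_a])\subset B_a$. For $0<a<r$, compatibility of the
charts gives a neighborhood $O_a\subset B_a\cap B_{a+1}$ of $h(x,s_a)$ in
which points on a common plaque of $B_{a+1}$ lie on a common plaque of
$B_a$. Let $B\subset U\cap B_1$ be a product of balls about $x$ in the
coordinates of $B_1$, so small that
\[
h(B\times[s_{a-1},s_a])\subset B_a\quad(1\le a\le r),\qquad
h(B\times\{s_a\})\subset O_a\quad(0<a<r).
\]
Suppose that $y,z\in B$ lie on the same leaf of $\cF_U$. During the interval
$[s_{a-1},s_a]$, each of the paths $h(y,\cdot)$ and $h(z,\cdot)$ stays in
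one plaque of $B_a$. The two plaques coincide for $a=r$, since
$h_1(y)=h_1(z)$. If they coincide for $a+1$, they do so for $a$, by the
choice of $O_a$. Hence $y$ and $z$ lie on the same plaque of $B_1$, and so
on the same plaque of $B$.
\end{proof}

\begin{prop}\label{prop:exact}
If $U$ is tangentially categorical, the complex $G^\bullet(U)$ is exact in
every degree $m>q$.
\end{prop}

\begin{proof}
Let $B=\R^p\times\R^q$ be a box as in Lemma~\ref{lem:cat}(ii), and let $A$
be the value of the constant sheaf $\cA|_B$. For open $W\subset\R^q$, let
$\Sigma_W$ be the union of the leaves of $\cF_U$ that meet $\R^p\times W$.
It is open, being the saturation of an open set. Put $\Sigma=\Sigma_{\R^q}$.

By Lemma~\ref{lem:cat}, each sheet over $\Sigma_W$ contains exactly one
sheet over $\R^p\times W$. So Lemma~\ref{lem:coind}(i) gives
$G^\bullet(\Sigma_W)\cong G^\bullet(\R^p\times W)$. By
Lemma~\ref{lem:coind}(ii), the resolution $G^\bullet$ is acyclic on
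$\R^p\times W$. Therefore
\begin{equation}\label{eq:local}
H^*\bigl(G^\bullet(\Sigma_W)\bigr)\cong H^*(\R^p\times W;A)\cong H^*(W;A).
\end{equation}
Moreover, every sheet over $\Sigma_W$ is a sheet over $\Sigma$, so the
restriction $G^\bullet(\Sigma)\to G^\bullet(\Sigma_W)$ is surjective by
Lemma~\ref{lem:coind}(i).

Now let $\omega\in G^m(U)$ with $m>q$ and $d\omega=0$. Suppose that
$\omega=d\eta$ on an open set $V\subset U$ which is a union of leaves of
$\cF_U$. We claim that $\eta$ extends to a primitive of $\omega$ on
$V\cup\Sigma$.

By \eqref{eq:local} with $W=\R^q$, there is $\theta\in G^{m-1}(\Sigma)$ with
$d\theta=\omega$ on $\Sigma$. If $q=0$, then $\Sigma$ is a single leaf of
$\cF_U$. It is contained in $V$ or disjoint from $V$, and the claim follows.
Let $q\ge1$. We have $V\cap B=\R^p\times W$ for some open $W$, and then
$V\cap\Sigma=\Sigma_W$. On this set $\eta-\theta$ is a cocycle of degree
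$m-1\ge q$. By \eqref{eq:local} and (B), it equals $d\xi$ for some
$\xi\in G^{m-2}(\Sigma_W)$. Extend $\xi$ to $\Sigma$. Then $\eta$ and
$\theta+d\xi$ agree on $V\cap\Sigma$, and they glue to the required
primitive.

Countably many sets of the form $\Sigma$ cover $U$. Starting with
$V=\varnothing$, add them one at a time. Each primitive extends the previous
one, so together they define a primitive of $\omega$ on $U$.
\end{proof}

So far the leaves have been arbitrary. Asphericity enters only now.

\begin{thm}\label{thm:vanishing}
If $\cF$ is a $K(\pi,1)$--foliation, then $H^t(M;\cA)=0$ for every locally
constant sheaf $\cA$ and every $t>\cat\cF+q$.
\end{thm}

\begin{proof}
Let $\dU=(U_0,\dots,U_k)$ be a cover of $M$ by tangentially categorical
sets, with $t>k+q$. Put $Z^m=\ker(d\colon G^m\to G^{m+1})$. Then $Z^0=\cA$,
and we have short exact sequences of sheaves
\begin{equation}\label{eq:ses}
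0\longrightarrow Z^m\longrightarrow G^m\longrightarrow Z^{m+1}
\longrightarrow0.
\end{equation}
The sheets over $M$ are the contractible spaces $\widetilde L$, so each
$G^m$ is acyclic on $M$ by Lemma~\ref{lem:coind}(ii). Hence all the
connecting homomorphisms
\begin{equation}\label{eq:shift}
H^0(M;Z^t)\longrightarrow H^1(M;Z^{t-1})\longrightarrow\cdots
\longrightarrow H^t(M;Z^0)
\end{equation}
are surjective.

The first $k+1$ of them come from sequences \eqref{eq:ses} with
$m\ge t-k-1\ge q$. Intersections of the $U_j$ are tangentially categorical,
since a tangential contraction restricts to one on any open subset. By
Proposition~\ref{prop:exact}, these sequences therefore induce short exact
sequences of \v Cech complexes. By (C), the composite of the first $k+1$
maps in \eqref{eq:shift} factors through $\check H^{k+1}(\dU;Z^{t-k-1})$.
This group is zero, because $\dU$ has only $k+1$ members. So the full
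composite \eqref{eq:shift} is both surjective and zero, and $H^t(M;\cA)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $A^\vee=\Hom(A,\Q/\Z)$. If $C_*(M)$ is the singular chain complex, then
$\Hom(C_*(M),A^\vee)=\Hom(C_*(M)\otimes A,\Q/\Z)$. The functor
$\Hom(-,\Q/\Z)$ is exact and takes nonzero groups to nonzero groups, so
\[
H^t(M;A^\vee)\cong\Hom\bigl(H_t(M;A),\Q/\Z\bigr)\neq0.
\]
By (A) and Theorem~\ref{thm:vanishing}, $t\le\cat\cF+\codim\cF$.
\end{proof}

\end{document}
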